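\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{Exact Cram\'{e}r large deviation bounds for martingales under Bernstein's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest and the smallest tail probability of a martingale that satisfies the conditional Bernstein condition with constant $\epsilon$ and has quadratic characteristic close to $1$. The largest is evaluated at every level $x\geq0$, with a remainder of the same order as in Cram\'{e}r's theorem. The smallest is evaluated with this precision below $1/(6\epsilon)$, and on the exponential scale up to $1/(4\epsilon)$, beyond which it vanishes. This gives the best constant for each term in the expansion of Fan, Grama and Liu, and the exact asymptotic constants in Bolthausen's rate of convergence.
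\end{abstract}

\begin{keyword}
Cram\'{e}r type large deviations; martingales; Bernstein's condition; best constants; central limit theorem
\MSC Primary 60G42; 60F10; 60E15; Secondary 60F05
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $X_n$ be the standardized sum of $n$ i.i.d.\ random variables with an exponential moment, and let $\bP=1-\Phi$ be the standard normal tail. For $0\leq x=o(\sqrt n)$, the theorem of Cram\'{e}r \cite{Cr} expresses $\log(\Prob(X_n>x)/\bP(x))$ as an explicit series, with a remainder $O((1+x)/\sqrt n)$.

For martingales, only the order of this logarithm has been estimated. Bounded differences were treated by Ra\v{c}kauskas \cite{Ra} and by Grama and Haeusler \cite{GH}. Suppose that the differences satisfy the conditional Bernstein condition with constant $\epsilon$, and that $|\langle X\rangle_n-1|\leq\delta^2$. Fan, Grama and Liu \cite{FGL13} proved that, for some unspecified $c,\alpha_0>0$, all $0\leq x\leq\alpha_0/\epsilon$ and $\delta\leq\alpha_0$,
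\begin{equation}\label{old}
\bigg|\log\frac{\Prob(X_n>x)}{\bP(x)}\bigg|\leq c\Big(x^3\epsilon+x^2\delta^2+(1+x)(\epsilon|\log\epsilon|+\delta)\Big).
\end{equation}
Bounds of this type were later obtained under a one-sided moment condition \cite{FGL20} and in several dimensions \cite{FKS}. Fan and Shao \cite{FS} consider a less concentrated quadratic characteristic; see Remark \ref{remFS}. The factor $|\log\epsilon|$ cannot be removed, by Bolthausen \cite{Bo} and Fan \cite{F19}.

A related question is the factor missing from exponential inequalities. Talagrand \cite{Ta} and Bentkus \cite{Be} recovered it for bounded variables. For independent variables under Bernstein's condition, \cite{FGL15} recovers it for $x<1/(3\epsilon)$ and gives a lower bound for $x\leq1/(9.6\,\epsilon)$. For martingales, \cite{FGL17} refines de la Pe\~{n}a's inequality \cite{dlP} to an upper bound by a Gaussian tail times a correction factor, for all $x\geq0$. That is the closest earlier result to our Theorem \ref{thU}, which identifies the correction factor exactly.

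In this paper we replace (\ref{old}) by equalities for the supremum and the infimum of $\Prob(X_n>x)$ over the whole class. For instance, let $\delta=0$, $y\geq0$ and $x=y+\epsilon y^2/2$. Then
\[
\sup\Prob(X_n>x)=\bP(y)\exp\bigg\{\frac{4}{\sqrt{2\pi e}}\,\frac{\varphi(x)}{\bP(x)}\,\epsilon\log^+\!\frac1{(1+x)\epsilon}+O\big(\min\{1,(1+x)\epsilon\}\big)\bigg\},
\]
where $\varphi=\Phi'$. There is no restriction on $y$, and the remainder is that of Cram\'{e}r. The infimum has a similar expansion, governed by a two-point law, and the exact range of the lower bound in (\ref{old}) is $x<1/(4\epsilon)$, up to $O(\epsilon)$. One zone is treated less precisely: between $1/(6\epsilon)$ and $1/(4\epsilon)$ we find the exact exponent of the infimum, but with a remainder $O(x)$ instead of $O(1)$.

We split the martingale at the time when its remaining variance is about $((1+x)\epsilon)^{-2}$ in units of $\epsilon^2$. Before this time we use conjugate measures, as in \cite{Cr,GH,FGL13}, but with a parameter that follows the path. The extremal steps are then compound Poisson or two-point; the first type is familiar from exact exponential bounds \cite{PU}, and the second comes from Gauss quadrature \cite{KS}. After this time we telescope along the heat equation, as in \cite{Bo}. The extremal martingale then switches the sign of its third moment, an idea that goes back to Bolthausen's example. Barrier functions were used for other controlled martingales in \cite{AZ}.

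Section \ref{s2} contains the main results and Section \ref{s3} the rate of convergence in the central limit theorem (CLT). After the auxiliary results of Section \ref{s4}, the proofs occupy Sections \ref{s5}--\ref{s8}.

The letters $c,C$ denote positive constants that may change from line to line. They, and the constants implied by $O$ and $\asymp$, are absolute, except that they may depend on $\alpha$ when such a parameter is present.

\section{Main results}\label{s2}

\subsection{Main theorems}

Let $(\xi_i,\mathcal F_i)_{1\leq i\leq n}$ be martingale differences, with $\mathcal F_0$ trivial. Write $X_k=\sum_{i\leq k}\xi_i$ and $\langle X\rangle_k=\sum_{i\leq k}\E(\xi_i^2|\mathcal F_{i-1})$. For $\epsilon\in(0,\frac12]$ and $\delta\in[0,\frac12]$, the conditions of \cite{FGL13} are:
\begin{description}
\item[(A1)] $|\E(\xi_i^k|\mathcal F_{i-1})|\leq\frac12k!\,\epsilon^{k-2}\,\E(\xi_i^2|\mathcal F_{i-1})$ for all $k\geq3$ and all $i$;
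\item[(A2)] $|\langle X\rangle_n-1|\leq\delta^2$.
\end{description}
Let $P^+(x)$ be the supremum and $P^-(x)$ the infimum of $\Prob(X_n>x)$ over all $n$ and all martingales satisfying (A1) and (A2).

For $0\leq p\leq3$ put $V_p(u)=1-pu-(12-p^2)u^2$ and
\[
I_p(\rho)=\int_0^\rho\frac{\rho-u}{V_p(u)}\,du,\qquad 0\leq\rho\leq\tfrac14 .
\]
The two extremal rate functions are
\[
I_+(\rho)=1+\rho-\sqrt{1+2\rho},\qquad I_-(\rho)=\max_{0\leq p\leq3}I_p(\rho).
\]
Since $V_p(u)-V_3(u)=(3-p)u(1-(3+p)u)$, we have $I_-=I_3$ on $[0,\frac16]$. Define $x_\pm\geq0$ by
\[
\frac{x_\pm^2}2=\frac{1\pm\delta^2}{\epsilon^2}\,I_\pm\Big(\frac{x\epsilon}{1\pm\delta^2}\Big).
\]
In particular $x=\sqrt{1+\delta^2}\,x_++\epsilon x_+^2/2$. Finally, put
\[
\kappa=\frac4{\sqrt{2\pi e}},\qquad m(x)=\frac{\varphi(x)}{\bP(x)},\qquad L(x)=\kappa\,m(x)\,\epsilon\log^+\!\frac1{(1+x)\epsilon}.
\]
Note that $m(x)\asymp1+x$ for $x\geq0$, so that $L$ is bounded by an absolute constant.

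\begin{theorem}\label{thU}
For all $x\geq0$,
\[
\log\frac{P^+(x)}{\bP(x_+)}=L(x)+O\Big(\min\{1,(1+x)(\epsilon+\delta)\}\Big).
\]
\end{theorem}

\begin{theorem}\label{thL}
Let $x\geq0$ and $\rho=x\epsilon/(1-\delta^2)$.
\begin{itemize}
\item[(i)] If $\rho\leq\alpha<\frac16$, then
$\ \log\big(P^-(x)/\bP(x_-)\big)=-L(x)+O\big((1+x)(\epsilon+\delta)\big)$.
\item[(ii)] If $\rho\leq\alpha<\frac14$, then
$\ \log\big(P^-(x)/\bP(x_-)\big)=O(1+x)$.
\item[(iii)] If $x\geq(1-\delta^2)/(4\epsilon)+\epsilon$, then $P^-(x)=0$.
\end{itemize}
\end{theorem}

When the remainder is small, the term linear in $\delta$ can also be identified.

\begin{theorem}\label{thM}
There is $c_0>0$ such that, for $x\geq0$ with $(1+x)(\epsilon+\delta)\leq c_0$,
\[
\pm\log\frac{P^\pm(x)}{\bP(x_\pm)}=L(x)+\frac2{\sqrt\pi}\,m(x)\,\delta+O\Big((1+x)(\epsilon+\sqrt{\epsilon\delta})+(1+x)^2\delta^2\Big).
\]
\end{theorem}

\subsection{Remarks on the main theorems}

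We have $I_\pm(\rho)=\rho^2/2\mp\rho^3/2+O(\rho^4)$ and $m(x)=x+O(1/(1+x))$. Hence Theorems \ref{thU} and \ref{thL} give the following exact form of (\ref{old}).

\begin{corollary}
For $0\leq x\leq1/(10\epsilon)$,
\[
\pm\log\frac{P^\pm(x)}{\bP(x)}=\frac{x^3\epsilon+x^2\delta^2}2\Big(1+O(x\epsilon+\delta^2)\Big)+L(x)+O\big((1+x)(\epsilon+\delta)\big).
\]
\end{corollary}

Together with Theorem \ref{thM}, this shows that the best asymptotic coefficients of $x^3\epsilon$, $x^2\delta^2$, $\epsilon|\log\epsilon|$ and $\delta$ are $\frac12$, $\frac12$, $\kappa m(x)$ and $2m(x)/\sqrt\pi$.

\begin{remark}
Theorem \ref{thU} contains the inequality $\Prob(X_n>x)\leq C\,\bP(x_+)$ for all $x\geq0$. It inserts the factor $1/(1+x_+)$ into the Bernstein bound $e^{-x_+^2/2}$, and it is optimal at every $x$ up to the value of $C$.
\end{remark}

\begin{remark}
Under (A1) alone, for every $\delta\in[0,\frac12]$,
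\[
P^-(x)-q\leq\Prob(X_n>x)\leq P^+(x)+q,\qquad q=\Prob(|\langle X\rangle_n-1|>\delta^2).
\]
Indeed, stop $X$ just before $\langle X\rangle$ exceeds $1+\delta^2$, and append small symmetric steps if $\langle X\rangle$ is then below $1-\delta^2$. This changes $X_n$ with probability at most $q$.
\end{remark}

\section{Rates of convergence in the CLT}\label{s3}

In the proofs we divide the martingale by $\epsilon$. Call a centered law with variance $\sigma^2$ \emph{admissible} if $|\E\xi^k|\leq\frac12k!\,\sigma^2$ for all $k\geq3$. Let $\mathcal M(R,\Delta)$ be the class of martingales $S$, with $S_0=0$, whose steps have admissible conditional laws and for which $R-\Delta\leq\langle S\rangle_n\leq R$. Let $P^\pm(R,\Delta,z)$ be the supremum and infimum of $\Prob(S_n>z)$ over this class. Then $P^\pm(x)=P^\pm(R,\Delta,z)$ with
\begin{equation}\label{scale}
R=(1+\delta^2)/\epsilon^2,\qquad\Delta=2\delta^2/\epsilon^2,\qquad z=x/\epsilon .
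\end{equation}
The steps $\pm\sigma$ with $\sigma^2\leq12$ are admissible. Appending such steps, to bring $\langle S\rangle_n$ up to a prescribed value, will be called \emph{padding}.

\begin{lemma}\label{lemCLT}
There is $r_*$ such that, for $r\geq r_*(1+\Delta)$, $z\in\mathbb R$ and $y=z/\sqrt r$,
\[
P^\pm(r,\Delta,z)=\bP(y)\pm\Big(\frac\kappa2\log r+\sqrt{\frac{2\Delta}\pi}\Big)\frac{\varphi(y)}{\sqrt r}+O\Big(\frac{1+\Delta^{1/4}}{\sqrt r}+\frac\Delta r\Big)e^{-4|y|}.
\]
\end{lemma}

The proof, in Section \ref{s8}, gives explicit martingales attaining both signs, and it applies conditionally on the past at a stopping time. Inserting (\ref{scale}), we obtain the following theorem, which is trivial when $\epsilon+\delta$ is not small.

\begin{theorem}\label{thBE}
The supremum of $|\Prob(X_n\leq x)-\Phi(x)|$ over all $x$ and all martingales satisfying (A1) and (A2) equals
\[
\frac2{\pi\sqrt e}\,\epsilon|\log\epsilon|+\frac{\sqrt2}\pi\,\delta+O\big(\epsilon+\sqrt{\epsilon\delta}+\delta^2\big).
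\]
The same holds with $x=0$ fixed.
\end{theorem}

\begin{remark}
The bound $|\xi_i|\leq\epsilon$ implies (A1) with $\epsilon/3$, and the extremal steps of Section \ref{s8} can be taken bounded by any number larger than $3$. So for bounded differences and $\delta=0$, the supremum is $\frac2{3\pi\sqrt e}\,\epsilon|\log\epsilon|+O(\epsilon)$.
\end{remark}

\begin{remark}\label{remFS}
Theorems 2.1 and 2.2 of the arXiv version of \cite{FS} assume $\Prob(|\langle X\rangle_n-1|\geq t)\leq Ce^{-t^2/\delta_n^2}$, which follows from (A2) with $\delta_n=\delta^2$. At $x=0$ they would give the error $O(\epsilon|\log\epsilon|+\delta^2|\log\delta|)$. Theorem \ref{thBE} shows that this cannot hold without a further hypothesis.
\end{remark}

\section{Auxiliary results}\label{s4}

A single step is always considered conditionally on the past. We write $\xi$ for the step, $\sigma^2$ for its variance, $\Lambda(t)=\log\E e^{t\xi}\geq0$, and $\E_t$ for the expectation under $e^{t\xi-\Lambda(t)}d\Prob$. By \cite[Lemma 4.1]{FGL13}, an admissible law has $\sigma^2\leq12$ and $\E|\xi|^k\leq k!\,\sigma^2$ for $k\geq2$. Hence
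\begin{equation}\label{mom}
\E|\xi|^ke^{t|\xi|}\leq k!\,\sigma^2(1-t)^{-k-1},\qquad k\geq2,\quad0\leq t<1 .
\end{equation}

\subsection{The extremal laws}

Let $\Pi_s+s/2$ be the compound Poisson process with rate $\frac12$ and standard exponential jumps. Then
\[
\log\E e^{t\Pi_s}=s\psi_+(t),\qquad\psi_+(t)=\frac{t^2}{2(1-t)},
\]
and $I_+$ is the Legendre transform of $\psi_+$. For $q\leq\frac12$, consider the law that is standard exponential with probability $q$ and equal to $-q/(1-q)$ otherwise. Its $k$-th moment is $qk!+(1-q)(-q/(1-q))^k$, so it is admissible. Letting $q\to0$, we see that $\Pi_s$ is a weak limit of sums of i.i.d.\ admissible steps with total variance $s$.

Let $\zeta(p,\sigma^2)$ be the centered law on $\{-a,b\}$ with $a-b=p$ and $ab=\sigma^2$. Its third and fourth moments are $-p\sigma^2$ and $(p^2+\sigma^2)\sigma^2$. If $|p|\leq3$ and $p^2+\sigma^2\leq12$, then $a,b\leq4$, and the law is admissible because $12\cdot4^{k-4}\leq k!/2$ for $k\geq4$.

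For this law the function $u=\Lambda'/\sigma^2$ solves $u'=(1-au)(1+bu)$. So the Legendre transform $I_\zeta$ of $\Lambda/\sigma^2$ satisfies
\begin{equation}\label{Iz}
I_\zeta''(u)=\frac1{1-pu-\sigma^2u^2}\leq\frac1{V_{|p|}(u)},\qquad0\leq u<\tfrac14 .
\end{equation}
In particular $I_p$ is the rate function of $\zeta(p,12-p^2)$. Since $V_p(u)=\frac34-12u^2+(pu-\frac12)^2\geq3(\frac14-u)$, we have $I_-(\frac14)\leq\frac1{12}$.

Let $\psi_-=\Lambda/3$ for the law $\zeta(3,3)$, and define $t_0=I_3'(\frac16)\leq\frac25$, so that $\psi_-'(t_0)=\frac16$.

\begin{lemma}\label{lemE}
Let $\xi$ be admissible.
\begin{itemize}
\item[(a)] For $0\leq t<1$, $\ \Lambda'(t)\leq\sigma^2\psi_+'(t)$ and $\E e^{t\xi}\leq1+\sigma^2\psi_+(t)$.
\item[(b)] For $0\leq t\leq t_0$, $\ \Lambda'(t)\geq\sigma^2\psi_-'(t)$.
\item[(c)] For $t\geq0$ there is a cubic polynomial $\pi_t(y)\leq e^{ty}$ such that
\[
\log\E\pi_t(\xi)\geq\sigma^2(t\rho-I_-(\rho)),\qquad0\leq\rho\leq\tfrac14 .
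\]
For bounded $t$, its coefficients are bounded uniformly in the law of $\xi$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} For (a), expand the exponentials and use $\E e^{t\xi}\geq1$.

Assume $\sigma>0$ and put $p=-\E\xi^3/\sigma^2$. Then $\zeta=\zeta(p,\sigma^2)$ has the same first three moments as $\xi$. Put $q(y)=(y+a)(y-b)$. From $0\leq\E q(\xi)^2=\E\xi^4-(p^2+\sigma^2)\sigma^2$ we get $p^2+\sigma^2\leq12$, so (\ref{Iz}) applies.

For smooth $f$, let $\pi_f$ be its Hermite interpolant with double nodes $-a$ and $b$. In terms of divided differences,
\[
f(y)=\pi_f(y)+q(y)^2f[b,b,-a,-a,y],\qquad\E\pi_f(\xi)=\E f(\zeta).
\]
All divided differences of $e_t(y)=e^{ty}$ are nonnegative. Taking $f=e_t$ and using (\ref{Iz}) proves (c).

Next take $f(y)=(y-y_0)e^{ty}$, with $y_0=\Lambda_\zeta'(t)\leq b$. By Leibniz's rule,
\[
f[b,b,-a,-a,y]=(b-y_0)\,e_t[b,b,-a,-a,y]+e_t[b,-a,-a,y]\geq0 .
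\]
Thus $\E f(\xi)\geq\E f(\zeta)=0$, that is, $\Lambda'(t)\geq\Lambda_\zeta'(t)$. By (\ref{Iz}), $I_\zeta'\leq I_3'$ on $[0,\frac16]$. Passing to inverse functions gives (b). \hfill\qed

\medskip
We shall use the following inequality of Landau--Kolmogorov type.

\begin{lemma}\label{lemLK}
Let $f$ be nonnegative and nondecreasing on $[t-l,t]$, with $|f'''|\leq A$ and $f(t)\leq Al^3$. Then $|f^{(j)}(t)|\leq CA^{j/3}f(t)^{1-j/3}$ for $j=1,2$.
\end{lemma}

\noindent\textbf{Proof.} We may assume $f(t)>0$. Put $l'=(f(t)/A)^{1/3}$. The second order Taylor polynomial of $f$ at $t$ is bounded by $2f(t)$ on $[t-l',t]$. Hence its $j$-th derivative at $t$ is $O(f(t)/l'^j)$. \hfill\qed

\subsection{A large deviation kernel}

Let $\psi$ be defined on a compact interval $\mathcal T$, with $|\psi'|\leq C$, $c\leq\psi''\leq C$ and $\psi''$ $C$-Lipschitz. Put
\[
J(M)=\max_{t\in\mathcal T}(tM-\psi(t)),\qquad F(r,z)=(2\pi r)^{-1/2}e^{-rJ(z/r)} .
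\]
The function $J$ is convex, and the maximum is attained at $t=J'(M)$.

Consider a step $\xi$ during which $r$ decreases to $r'=r-h$, where $h\geq0$ is predictable. Put $M=z/r$, $t=J'(M)$ and $\eta=\xi-hM$. Then $M'=(z-\xi)/r'=M-\eta/r'$, and direct substitution gives
\begin{equation}\label{id}
\frac{F(r',z-\xi)}{F(r,z)}=\Big(\frac r{r'}\Big)^{1/2}e^{t\xi-h\psi(t)-B},
\end{equation}
where $B=r'(J(M')-J(M)-t(M'-M))\geq0$. Call $t$ \emph{interior} if its distance from the ends of $\mathcal T$ is at least a fixed $c$. In that case $M=\psi'(t)$ and
\begin{equation}\label{B}
B=\frac{\eta^2}{2r'\psi''(t)}+O\Big(\frac{|\eta|^3}{r'^2}\Big).
\end{equation}
This is Taylor's formula when $|\eta|/r'$ is small; otherwise it follows from $J''\leq C$.

Below, $r_k$ decreases in this way, $Z_k=Z_0-S_k$ and $F_k=F(r_k,Z_k)$.

\begin{lemma}\label{lemUp}
Put $D=h\psi-\Lambda$. Suppose that, for each step and each $t\in\mathcal T$, either $D(t)\geq ch$, or $t$ is interior and
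\[
h\leq12,\qquad\E_t(|\xi|^3+\xi^4)\leq Ch,\qquad|D''(t)|^3\leq Ch^2D(t),\qquad D(t)\geq0 .
\]
Then $F_ke^{-C/\sqrt{r_k}}$ is a supermartingale as long as $r_k\geq C$.
\end{lemma}

\noindent\textbf{Proof.} The mean of (\ref{id}) is $\mathcal R=(r/r')^{1/2}e^{-D}\E_te^{-B}$. In the first case $\log\mathcal R\leq h/(2r')-ch\leq0$.

In the second case, (\ref{B}) and $B\geq0$ give
\[
e^{-B}\leq1-\frac{\eta^2}{2r'\psi''}+C\,\frac{|\eta|^3+\eta^4}{r'^2}.
\]
Also $\E_t\eta^2\geq\Lambda''=h\psi''-D''$. The terms $h/(2r')$ cancel, and Young's inequality yields
\[
\log\mathcal R\leq-D+\frac{C|D''|}{r'}+\frac{Ch}{r'^2}\leq\frac{Ch}{r'^{3/2}}\leq C(r'^{-1/2}-r^{-1/2}).
\]
This proves the lemma. \hfill\qed

\medskip
For the rest of this section take $h=\sigma^2$ and $\mathcal T=[-t_0,t_0]$, and let $\psi(t)$ be one of the functions $\psi_\pm(t)$, $\psi_\pm(|t|)$. The steps are admissible or distributed as $\Pi_1$. We say that a step is \emph{above} $\psi$ if $t(\Lambda'(t)-\sigma^2\psi'(t))\geq0$ on $\mathcal T$, and \emph{below} $\psi$ if the reverse inequality holds.

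By Lemma \ref{lemE} applied to $\pm\xi$, every admissible step is below $\psi_+(|t|)$ and above $\psi_-(|t|)$. Trivially, $\Pi_1$ is above $\psi_+(t)$ and $\zeta(3,3)$ is below $\psi_-(t)$. In each case $D=|\Lambda-\sigma^2\psi|$ increases with $|t|$, vanishes to second order at $0$, and satisfies $|D'''|\leq C\sigma^2$. So Lemma \ref{lemLK} gives
\begin{equation}\label{hold}
|D''|^3\leq C\sigma^4D,\qquad D'^2\leq CD .
\end{equation}

\begin{lemma}\label{lemLow}
Fix $\mu_0<\frac16$ such that $J'(\pm\mu_0)$ are interior. Let $\tau$ be a stopping time with $r_\tau\geq s\geq C$, and suppose that the steps up to $\tau$ are above $\psi$. Put $M_k=Z_k/r_k$ and $M^*=\max_{k\leq\tau}|M_k|$, and let $\max\{|M_0|,1/s\}\leq\mu\leq\mu_0$. Then there is a probability $\Q$ with the following properties.
\begin{itemize}
\item[(a)] If $\chi\in[0,1]$ is $\mathcal F_\tau$-measurable and vanishes on $\{M^*>\mu\}$, then
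\[
\E(\chi F_\tau)\geq F_0\,(\E_\Q\chi-Cs^{-1/2}).
\]
\item[(b)] If $0\leq v/\sqrt s\leq\mu-|M_0|$, then
\[
\Q\big(M^*\geq|M_0|+v/\sqrt s\big)\leq2\exp\Big\{-\frac{v^2}{2(1+C\mu)}\Big\}.
\]
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} Let $\nu=\tau\wedge\min\{k:|M_k|>\mu\}$. Define $\Q$ by conjugating each step $k\leq\nu$ with the parameter $t=J'(M_{k-1})$. By (\ref{id}),
\[
\E(\chi F_\tau)=F_0\,\E_\Q(\chi e^\Omega),\qquad\Omega=\sum_{k\leq\nu}\omega_k,\qquad\omega_k=\tfrac12\log(r/r')+D-B .
\]
We have $\E_t\eta=D'$ and $\E_t\eta^2=\sigma^2\psi''+D''+D'^2$. By (\ref{B}), (\ref{hold}) and Young's inequality,
\[
\omega_k\geq-\frac{\eta^2-\E_t\eta^2}{2r'\psi''}-\frac{C\sigma^2}{r'^{3/2}}-\frac{C|\eta|^3}{r'^2}.
\]
The first terms sum to a $\Q$-martingale with second moment $O(1/s)$. The others have a sum with mean $O(s^{-1/2})$. Hence $\E_\Q\Omega^-\leq Cs^{-1/2}$, and (a) follows from $\chi e^\Omega\geq\chi-\Omega^-$.

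For (b), write $M'=(M-D'/r')-(\eta-D')/r'$. Since $D'$ has the sign of $M$ and $|D'|\leq C|M|$, we have $|M-D'/r'|\leq|M|$. Moreover $\Lambda''(u)\leq\sigma^2(1+C|u|)$ for $|u|\leq\frac23$. Thus, for $0\leq\lambda\leq\mu s$,
\[
\E_t\cosh(\lambda M')\leq\cosh(\lambda M)\exp\Big\{\frac{(1+C\mu)\lambda^2\sigma^2}{2r'^2}\Big\}.
\]
Also $\sum_{k\leq\nu}\sigma_k^2/r_k^2\leq(1+12/s)/s$. The maximal inequality for nonnegative supermartingales bounds the probability in (b) by
\[
2\exp\big\{-\lambda v/\sqrt s+(1+C\mu)\lambda^2/(2s)\big\}.
\]
Take $\lambda=v\sqrt s/(1+C\mu)$. \hfill\qed

\section{Proof of Theorem \ref{thM}}\label{s5}

For $z\geq0$ put $v_\pm=\sqrt{2RI_\pm(z/R)}$ and
\[
\theta=\frac zR+\frac1{\sqrt R},\qquad a=\kappa\log\frac1\theta+\sqrt{\frac{2\Delta}\pi},\qquad\gamma=\theta(1+\Delta^{1/4}+\theta\Delta).
\]

\begin{proposition}\label{prop}
There is $\theta_0>0$ such that, if $\theta^2(1+\Delta)\leq\theta_0^2$, then
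\[
\log\frac{P^\pm(R,\Delta,z)}{\bP(v_\pm)}=\pm\,m(v_\pm)\frac a{\sqrt R}+O(\gamma).
\]
In particular $P^\pm(R,\Delta,z)\asymp\bP(v_\pm)$.
\end{proposition}

This implies Theorem \ref{thM}. Indeed, under (\ref{scale}) we have $\theta\asymp(1+x)\epsilon$, and $\gamma$ has the order of the remainder in the theorem. Moreover $v_+=x_+$, $v_-=x_-(1+O(\delta^2))$ and $m(v_\pm)/\sqrt R=m(x)\epsilon(1+O(\theta+\delta^2))$.

\medskip
\noindent\textbf{Proof.} Take $\theta_0$ so small that $\gamma$ is small and $a\theta\leq\frac12$. Let $r_k=R-\langle S\rangle_k$, and let $\tau$ be the first $k$ with $r_k\leq\theta^{-2}$. Then $\tau\leq n$ and $r_\tau>\theta^{-2}-12$.

Suppose that the steps up to $\tau$ are all above, or all below, one of the four functions $\psi$. In the first case we build $F$ from $\psi$. In the second we build it from $\psi(t)+(|t|-t_0/2)_+^3$. By (\ref{hold}), Lemma \ref{lemUp} then applies, its first alternative holding for $|t|\geq3t_0/4$. In both cases $J$ is the Legendre transform of $\psi$ near $0$. Put
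\[
G(r,w)=\int_w^\infty F(r,u)\,du .
\]

\emph{a) Properties of the kernel.} Near $0$ we have $J'(M)=M+O(M^2)$, and away from $0$ we have $|J'|\geq c$. So, for large $r$,
\[
|F(r,u)-r^{-1/2}\varphi(u/\sqrt r)|\leq Cr^{-1}e^{-4|u|/\sqrt r},
\]
and therefore
\begin{equation}\label{GP}
G(r,u)=\bP(u/\sqrt r)+O\big(r^{-1/2}e^{-4u^+/\sqrt r}\big).
\end{equation}
Fix $w$ with $|w-z|\leq1/(2\theta)$. Then $|w|/R\leq3\theta/2$ and $\theta/4\leq(w+2/\theta)/R\leq4\theta$. By the convexity of $J$,
\begin{equation}\label{Fs}
\frac{F(R,w+u)}{F(R,w)}\leq
\begin{cases}e^{2\theta|u|},&u\in\mathbb R,\\ Ce^{-c\theta u},&u\geq0,\end{cases}
\qquad G(R,w)\asymp\frac{F(R,w)}\theta .
\end{equation}
The function $v(u)=\mathrm{sign}(u)\sqrt{2RJ(u/R)}$ satisfies $du/dv=\sqrt R\,(1+O(|v|/\sqrt R))$. Substituting it in the integral gives $G(R,w)=\bP(v(w))(1+O(\theta))$. Since $m'$ is bounded and $a^2\theta^2=O(\gamma)$,
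\begin{equation}\label{Gv}
\log G(R,z\mp a)=\log\bP(v(z))\pm m(v(z))\,a/\sqrt R+O(\gamma).
\end{equation}

\emph{b) Steps below $\psi$.} Put $Z=w-S_\tau$. We claim that, for every constant $A$,
\begin{equation}\label{trU}
\E\big(G(r_\tau,Z)+A\gamma e^{-4\theta Z^+}\big)\leq(1+O(\gamma))\,G(R,w).
\end{equation}
Lemma \ref{lemUp} gives $\E F(r_\tau,Z+u)\leq e^{C\theta}F(R,w+u)$ for every $u$. Integrating over $u>0$ deals with the first term. For the second, restricting the integral to $0\leq Z+u\leq1/\theta$ shows that
\[
e^{-4\theta Z^+}\leq C\int_{\mathbb R}e^{-4\theta u^-}F(r_\tau,Z+u)\,du .
\]
By (\ref{Fs}), the mean of the right-hand side is $O(G(R,w))$.

\emph{c) Steps above $\psi$.} We claim that
\begin{equation}\label{trL}
\E\big(G(r_\tau,Z)-A\gamma e^{-4\theta Z^+}\big)^+\geq(1-O(\gamma))\,G(R,w).
\end{equation}
Fix $0\leq u\leq\theta^{-5/4}$. Apply Lemma \ref{lemLow} with $Z_0=w+u$, $s=\theta^{-2}-12$ and $\mu=\sqrt\theta$. Here $|M_0|\leq3\theta/2+\theta^2u\leq\mu/2$. Put $Y=\theta Z$ and
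\[
\chi_u=\one_{\{M^*\leq\mu\}}\Big(1-\frac{A\gamma e^{-4Y^+}}{G(r_\tau,Z)}\Big)^+ .
\]
We have $Y=\theta(r_\tau M_\tau-u)\leq M^*/\theta-\theta u$. So part (b) of the lemma gives
\[
\Q(M^*>\mu\ \text{ or }\ Y>2+v)\leq Ce^{-v^2/2},\qquad0\leq v\leq\theta^{-1/4}.
\]
For $Y\leq2+\theta^{-1/4}$, the expansion $J(M)=M^2/2+O(|M|^3)$ gives
\[
G(r_\tau,Z)\geq c\,(1+Y^+)^{-1}e^{-(Y^+)^2/2}.
\]
Splitting according to the integer part of $Y$, we obtain
\[
\E_\Q(1-\chi_u)\leq C\gamma+C\gamma\sum_{j\geq0}(j+4)\,e^{(j+3)^2/2-4(j+2)-j^2/2}=O(\gamma).
\]
Part (a) now gives $\E(\chi_uF(r_\tau,Z+u))\geq(1-O(\gamma))F(R,w+u)$. Integrate over $0\leq u\leq\theta^{-5/4}$. The integral on the left is at most the left-hand side of (\ref{trL}). By (\ref{Fs}), the omitted values of $u$ contribute $O(\theta)G(R,w)$ on the right. This proves (\ref{trL}).

\emph{d) Conclusion.} Apply Lemma \ref{lemCLT} conditionally on $\mathcal F_\tau$, with $r=r_\tau$. The coefficient of $\varphi(y)/\sqrt r$ there is $a+O(\theta^2)$. By Taylor's formula and (\ref{GP}), the largest and the smallest possible values of $\Prob(S_n>z|\mathcal F_\tau)$ are
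\begin{equation}\label{cond}
G(r_\tau,Z)+O\big(\gamma e^{-4\theta Z^+}\big),\qquad Z=z\mp a-S_\tau ,
\end{equation}
with the upper and the lower sign respectively. We combine this with (\ref{Gv}) in four ways.
\begin{itemize}
\item Admissible steps are below $\psi_+(|t|)$. So (\ref{trU}) gives the upper bound on $P^+$.
\item Admissible steps are above $\psi_-(|t|)$. So (\ref{trL}) gives the lower bound on $P^-$.
\item Use steps $\zeta(3,3)$ up to $\tau$, and then the martingale attaining the lower sign in (\ref{cond}). Then (\ref{trU}) with $\psi_-(t)$ gives the upper bound on $P^-$.
\item For steps distributed as $\Pi_1$, the time $\tau$ is deterministic and (\ref{trL}) holds with $\psi_+(t)$. The function of $Z$ in (\ref{trL}) is bounded and continuous. So we may approximate $\Pi_\tau$ by admissible sums, and continue with the martingale attaining the upper sign. This gives the lower bound on $P^+$. \hfill\qed
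\end{itemize}

\section{Proof of Theorem \ref{thU}}\label{s6}

If $(1+x)(\epsilon+\delta)\leq c_0$, the result follows from Theorem \ref{thM}. Otherwise it asserts that $P^+(x)\asymp\bP(x_+)$. A symmetric padding is nonnegative with conditional probability at least $\frac12$, so
\[
P^+(R,0,z)\leq P^+(R,\Delta,z)\leq2P^+(R,0,z).
\]
It therefore suffices to prove that $P^+(R,0,z)\asymp\bP(v_+)$ for $R\geq4$ and $z\geq0$.

Proposition \ref{prop} covers $\theta\leq\theta_0$. If $\theta>\theta_0$ and $z/R<\theta_0/2$, then $R$ and $z$ are bounded, and the claim follows by monotonicity from the case $z/R=\theta_0/2$. So we may assume
\[
\beta:=\sqrt{1+2z/R}\geq\beta_0:=\sqrt{1+\theta_0}.
\]
Then $v_+=\sqrt R(\beta-1)$ and $RI_+(z/R)=R+z-R\beta$. We must show that
\begin{equation}\label{big}
P^+(R,0,z)\asymp\frac{e^{R\beta-R-z}}{\beta\sqrt R}.
\end{equation}

\emph{a) Upper bound.} Let $H(z)=1/(1+e^{2z})$. Every admissible step satisfies
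\begin{equation}\label{H}
\E H(z-\xi)-H(z)\leq C\sigma^2(1+z^+)^{1/2}e^{-z^+}.
\end{equation}
For $z\leq2$ this holds because $H''$ is bounded. For $z>2$, the quantity $H(z-\xi)-H(z)+H'(z)\xi$ is at most $C\xi^2e^{-2z}$ when $\xi\leq1$, and at most $H(z-\xi)$ when $\xi>1$. Markov's inequality for the $j$-th moment gives $\Prob(\xi\geq j)\leq C\sigma^2\sqrt j\,e^{-j}$. Summing $\Prob(\xi\geq j)H(z-j-1)$ over $j\geq1$ proves (\ref{H}).

With $Z_k=z-S_k$, telescoping gives
\begin{equation}\label{tel}
\Prob(S_n>z)\leq2e^{-2z}+C\sum_k\E\,\sigma_k^2(1+Z_{k-1}^+)^{1/2}e^{-Z_{k-1}^+}.
\end{equation}
The first term is acceptable, since $z\geq cR\beta^2$.

To bound the sum, we apply Lemma \ref{lemUp} to the steps $\xi/\beta$. Take $h=\beta\sigma^2$ and $r_k=s+\beta(R-\langle S\rangle_k)$, where $s$ is a large constant. Put $u_0=\beta-1$, $c_1=\frac12\min\{1,\beta_0-1\}$ and
\[
\mathcal T=[u_0-c_1,u_0+c_1],\qquad\psi(u)=\beta^{-1}\psi_+(u/\beta)+|u-u_0|^3 .
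\]
On $\mathcal T$, the number $t=u/\beta$ satisfies $t\geq c$ and $\frac12\leq\beta(1-t)\leq\frac32$. Hence $\psi$ has the required bounds uniformly in $\beta$, and $\beta^{-1}\psi_+(t)\asymp1$.

Write $D=D_0+h|u-u_0|^3$, where $D_0=\sigma^2\psi_+(t)-\Lambda(t)$. By Lemma \ref{lemE}(a), $D_0$ is nonnegative and nondecreasing. There are three cases.
\begin{itemize}
\item If $|u-u_0|\geq c_1/2$, then $D\geq ch$.
\item If $h\geq1$, then $D_0\geq\sigma^2\psi_+-\log(1+\sigma^2\psi_+)\geq ch$.
\item Otherwise (\ref{mom}) gives $\E_t|\xi/\beta|^j\leq Ch$ for $j=3,4$. It also gives $D_0+|\partial_u^3D_0|\leq Ch$ on $[u-c_1,u]$. So Lemma \ref{lemLK} yields $|D''|^3\leq Ch^2D$.
\end{itemize}
Thus Lemma \ref{lemUp} applies to $F_k=F(r_k,Z_k/\beta)$. For every stopping time $\nu\leq n$, choosing $u=u_0$ in the definition of $J$,
\[
\E F_\nu\leq CF_0\leq C(\beta R)^{-1/2}e^{R\beta-R-z}.
\]
On the other hand, $\psi\geq c$ and $0\leq t\leq1-1/(2\beta)$ on $\mathcal T$. So
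\[
F_k\geq(2\pi r_k)^{-1/2}e^{cr_k}e^{-(1-1/(2\beta))Z_k^+},
\]
and consequently
\[
(1+Z_k^+)^{1/2}e^{-Z_k^+}\leq C\sqrt\beta\,e^{-cr_k/2}F_k .
\]
For $s\leq r<r_0$ let $\nu(r)$ be the first $k$ with $r_{k+1}\leq r$. This is a stopping time, because $(r_k)$ is predictable. The sum in (\ref{tel}) is therefore at most
\[
C\beta^{-1/2}\int_s^{r_0}e^{-cr/2}\,\E F_{\nu(r)}\,dr\leq C\beta^{-1/2}F_0 .
\]
This is the upper bound in (\ref{big}).

\emph{b) Lower bound.} Put $\sigma^2=1/\beta$ and $s=R-\sigma^2$. Summing over the number of jumps, the density of $\Pi_s$ at $w>-s/2$ is
\[
e^{-s-w}\,\frac sN\,\mathrm I_1(N),\qquad N=\sqrt{s(s+2w)},
\]
where $\mathrm I_1$ is the modified Bessel function. For $w=z-Z$ with $\beta/4\leq Z\leq\beta/2$, we have $R\beta-2\leq N\leq R\beta$. As $\mathrm I_1(N)\geq ce^N/\sqrt N$ for $N\geq1$, the density is at least
\[
c\,R^{-1/2}\beta^{-3/2}e^{R\beta-R-z}\,e^Z .
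\]
For such $Z$ we make one last step of variance $\sigma^2$. Put $u=Z+1$ and $q=c_2\sigma^2\sqrt u\,e^{-u}$. The step has mass $q$ at $u$, mass $qu$ at $-1$, further masses $(\sigma^2-qu^2-qu)/2$ at $\pm1$, and the remaining mass at $0$. Since $u^ke^{-u}/k!\leq C/\sqrt u$ for all $k$, this is an admissible law when $c_2$ is small. For other values of $Z$ we pad.

The last step crosses the level $z$ with probability at least $q\geq c\beta^{-1/2}e^{-Z}$. Integrate over $Z\in[\beta/4,\beta/2]$ and approximate $\Pi_s$ by admissible sums. This gives the lower bound in (\ref{big}). \hfill\qed

\section{Proof of Theorem \ref{thL}}\label{s7}

Put $T=(1-\delta^2)/\epsilon^2$, so that $z=\rho T$ and $T\leq\langle S\rangle_n\leq5T/3$.

\emph{a) Examples.} Take as many i.i.d.\ steps $\zeta(p,12-p^2)$ as fit into the variance $T$, and pad with one step $\pm\sigma$. For $p=2$ the steps take the values $-4$ and $2$ and have variance $8$. Hence $S_n\leq T/4+\sigma-\sigma^2/4\leq T/4+1$, which proves (iii). For a value of $p$ attaining $I_-(\rho)$, Chernoff's bound gives
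\begin{equation}\label{ch}
P^-(x)\leq Ce^{-TI_-(\rho)},\qquad\rho\leq\alpha<\tfrac14 .
\end{equation}

\emph{b) A lower bound in the whole range.} We show that
\begin{equation}\label{ld}
P^-(x)\geq e^{-TI_-(\rho)-C\sqrt T},\qquad\rho\leq\alpha<\tfrac14 .
\end{equation}
Put $\alpha'=(\alpha+\frac14)/2$, $\rho'=\rho+(\alpha'-\alpha)/\sqrt T$ and $t_*=1/(3-12\alpha')$. The function $e^{t\xi}$ may fail to be integrable for $t\leq t_*$, so we use
\[
g_t(y)=\min\{e^{ty},A(1+|y|)^3\}.
\]
Here $A\geq1$ is so large that $g_t\geq\pi_t$ for $t\leq t_*$; see Lemma \ref{lemE}(c). Let $Q_t$ be the law with density $g_t/\E g_t(\xi)$ with respect to the law of the step. Relative entropy is nonnegative, so
\[
t\,\E_{Q_t}\xi\geq\E_{Q_t}\log g_t\geq\log\E g_t\geq\sigma^2\big(\tfrac t4-\tfrac1{12}\big).
\]
Thus the mean of $Q_t$ is $0$ at $t=0$ and at least $\alpha'\sigma^2$ at $t=t_*$. Choose the smallest $t$ for which it equals $\rho'\sigma^2$. By Lemma \ref{lemE}(c) and (\ref{mom}),
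\[
\log\frac{g_t(\xi)}{\E g_t}\leq t(\xi-\rho'\sigma^2)+\sigma^2I_-(\rho'),\qquad\E_{Q_t}\xi^2\leq C\sigma^2 .
\]
Define $\Q$ by making this change at each step $k$ with $\langle S\rangle_{k-1}<T$. Then
\[
S_n\geq\rho'T+N_1,\qquad\log\frac{d\Q}{d\Prob}\leq(T+12)I_-(\rho')+N_2,
\]
where $N_1$ and $N_2$ are centered under $\Q$ with variances $O(T)$. By Cantelli's inequality, $\Q(N_1>-(\alpha'-\alpha)\sqrt T)\geq c$. By Chebyshev's inequality, $\Q(N_2>C\sqrt T)\leq c/2$. Since $I_-$ is Lipschitz on $[0,\alpha']$, (\ref{ld}) follows.

For $\rho\geq\frac1{10}$, (ii) follows from (\ref{ch}) and (\ref{ld}). For smaller $\rho$ it follows from (i).

\emph{c) Proof of (i).} If $\epsilon$ is bounded below, then $x$ is bounded and (\ref{ld}) suffices. In view of Theorem \ref{thM}, we may thus assume that $T$ is large and $(1+x)(\epsilon+\delta)>c_0$.

Stop $S$ at the last $k$ with $\langle S\rangle_k\leq T$. The rest of the martingale has conditional variance at most $\Delta+12$. By Chebyshev's inequality,
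\[
\tfrac12P^-\big(T,12,z+\sqrt{2\Delta+24}\big)\leq P^-(x)\leq P^-(T,0,z).
\]
The shift of $z$ changes $\log\bP(v_-)$ by $O((1+x)(\epsilon+\delta))$, and changes $z/T$ by $O(\epsilon)$. So it suffices to prove that
\[
P^-(T,0,z)\leq C\,\bP(v_-),\qquad P^-(T,12,z)\geq c\,\bP(v_-),
\]
for large $T$ and $\rho=z/T\leq\alpha'$, where now $\alpha<\alpha'<\frac16$ and $v_-=\sqrt{2TI_3(\rho)}$. By Proposition \ref{prop} we may assume $\rho\geq c$. Then $\bP(v_-)\asymp T^{-1/2}e^{-TI_3(\rho)}$.

For the first inequality use the example of a) with $p=3$, and conjugate it with the parameter $I_3'(\rho)\geq c$. The atoms of the conjugate binomial law are $O(T^{-1/2})$, so summing a geometric series gives the bound.

For the second, fix $\alpha'<\mu<\frac16$ and a large constant $s$. Apply Lemma \ref{lemLow} with
\[
\psi(t)=\psi_-(|t|),\qquad r_k=T+s-\langle S\rangle_k,\qquad Z_0=z+s,\qquad\tau=n .
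\]
For large $T$ we have $M_0\leq(\alpha'+\mu)/2$. On $\{M^*\leq\mu\}$ we have $Z_n\leq\mu(s+12)<s$, that is, $S_n>z$. Since $F_n\leq1$, the lemma with $\chi=\one_{\{M^*\leq\mu\}}$ gives, for $s$ large enough,
\[
\Prob(S_n>z)\geq\tfrac12F(T+s,z+s)\geq c\,T^{-1/2}e^{-TI_3(\rho)}.
\]
This completes the proof. \hfill\qed

\section{Proof of Lemma \ref{lemCLT}}\label{s8}

Replacing $S$ by $-S$ and using the continuity of the bounds in $z$, we need only treat $P^+$. For a function of $(r,z)$ we write $y=z/\sqrt r$. Put
\[
\mathcal L=\partial_r-\tfrac12\partial_z^2,\qquad W(r,z)=(1+|y|)e^{-6|y|},\qquad\varphi_r(z)=r^{-1/2}\varphi(y).
\]

\emph{a) One step.} Let $r'=r-\sigma^2\geq144$. Suppose that, for times in $[r',r]$, a function $G$ satisfies $|\partial_z^3G|\leq Ae^{-6|y|}$ and $|\partial_r\partial_z^2G|\leq AW$ almost everywhere. Taylor's formula in $z$ at time $r'$, with (\ref{mom}) for $t=\frac12$, gives
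\[
\E G(r',z-\xi)-G(r',z)=\tfrac12\sigma^2\partial_z^2G(r',z)+O\big(A\sigma^2e^{-6|z|/\sqrt{r'}}\big).
\]
Since $W(u',z)\leq CW(u,z)$ for $r'\leq u'\leq u\leq r$, it follows that
\begin{equation}\label{one}
\E G(r',z-\xi)-G(r,z)=-\int_{r'}^r\big(\mathcal LG+O(AW)\big)(u,z)\,du .
\end{equation}

\emph{b) A barrier.} Let $S\in\mathcal M(R,12)$ and $s\geq s_*$, where $s_*$ is a large constant. Put $r_k=R+s-\langle S\rangle_k$, $Z_k=z-S_k$ and $y_k=Z_k/\sqrt{r_k}$. Thus $s\leq r_n\leq s+12$. With $f(y)=1/\cosh(6y)$, define for $r\geq s$
\[
K(r,z)=A_0(s^{-1/4}-r^{-1/4})\varphi_r(z)+r^{-3/4}f(y).
\]
Then
\[
r^{7/4}\mathcal LK=\tfrac14A_0\varphi(y)-\tfrac34f-\tfrac12yf'-\tfrac12f''\geq cW
\]
for a suitable constant $A_0$. Indeed, $-yf'$ dominates for large $|y|$, and $A_0\varphi$ dominates for bounded $y$. Formula (\ref{one}) applies to $K$ with $A=O(r^{-2})$, and this error is absorbed when $s_*$ is large. Telescoping gives
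\begin{equation}\label{occ}
\E\Big(r_n^{-3/4}e^{-6|y_n|}+\sum_k\int_{r_k}^{r_{k-1}}\frac{W(u,Z_{k-1})}{u^{7/4}}\,du\Big)\leq CK(r_0,z)\leq\frac{Ce^{-6|y_0|}}{s^{1/4}r_0^{1/2}} .
\end{equation}
Now apply (\ref{one}) to $\varphi_r(z)$, for which $\mathcal L\varphi_r=0$ and $A=O(s^{-1/4}r^{-7/4})$. With (\ref{occ}) we obtain the local estimate
\begin{equation}\label{loc}
|\E\varphi_{r_n}(Z_n)-\varphi_{r_0}(z)|\leq C(sr_0)^{-1/2}e^{-6|y_0|}.
\end{equation}

\emph{c) The case $\Delta\leq12$.} Note that $\kappa=4\varphi(1)=\int|\varphi''|$. Define $g$ by $g(0)=0$ and
\[
g'(y)=\frac1{\varphi(y)}\int_y^\infty\big(|u^2-1|-\kappa\big)\varphi(u)\,du .
\]
Then $g'$ is odd and $\kappa+yg'-g''=|y^2-1|$. The function $g''$ is locally Lipschitz, and $g,g',g'',g'''$ grow at most polynomially. Put
\[
U(r,z)=\bP(y)+\Big(\frac\kappa2\log r+g(y)\Big)\varphi_r(z).
\]
A direct computation gives $\mathcal LU=\frac12r^{-3/2}|\varphi''(y)|$.

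Apply (\ref{one}) to the second term of $U$, with $A=O(r^{-2}\log r)$. For $\bP(y)$, carry the Taylor expansion one order further. With $y'=z/\sqrt{r'}$ this gives
\[
\E U(r',z-\xi)-U(r,z)=\frac{\varphi''(y')\,\E\xi^3-3\sigma^2|\varphi''(y')|}{6r'^{3/2}}+O\Big(\int_{r'}^r\frac{W(u,z)}{u^{7/4}}\,du\Big).
\]
The first term on the right is nonpositive for every admissible step. It vanishes for the step $\zeta(p,\sigma^2)$ with $\sigma^2\leq3$, $|p|=3$ and $p\varphi''(y')\leq0$.

Take $s=s_*$. Then $|U(r_n,Z_n)-\one_{\{Z_n<0\}}|\leq Ce^{-6|y_n|}$. So telescoping and (\ref{occ}) yield
\[
\Prob(S_n>z)\leq U(r_0,z)+O\big(r_0^{-1/2}e^{-6|y_0|}\big).
\]
Equality holds for the martingale made of these two-point steps, with equal variances adding up to $R$. Taking $R=r\geq s_*$ and $r_0=r+s_*$ proves the lemma for $\Delta\leq12$.

\emph{d) The general case.} Let $\tau$ be the last $k$ with $\langle S\rangle_k\leq r-\Delta$, and put $Z=z-S_\tau$. The stopped martingale belongs to $\mathcal M(r-\Delta,12)$. Put $d=\Delta+s_*$, $l=\max\{d^{1/4},\sqrt{s_*}\}$ and
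\[
f_1(v)=2\bP(v/\sqrt d)\,\one_{\{v\geq0\}},\qquad f_2(v)=e^{-|v|/l}+l\,d^{-1/2}e^{-|v|/\sqrt d}.
\]
Pad the part of $S$ after $\tau$ to variance $d$, which costs a factor $2$, and apply c). We get
\begin{equation}\label{win}
\Prob(S_n>z|\mathcal F_\tau)\leq\one_{\{Z<0\}}+f_1(Z)+O(f_2(Z)).
\end{equation}
This is attained. Use the extremal martingale of c) up to variance $r-\Delta$. If $Z<0$, stop. Otherwise make steps $\pm1$ until the level $z$ is exceeded or $\lfloor\Delta\rfloor$ steps have been made. By the reflection principle, the level is exceeded with probability at least twice the probability that a sum of $\lfloor\Delta\rfloor$ signs exceeds $Z+1$. By c), this is at least $f_1(Z)-O(f_2(Z))$; for bounded $\Delta$ the claim is trivial.

It remains to evaluate $\E f_1(Z)$ and $\E f_2(Z)$. We use (\ref{loc}) for the stopped martingale with $s=l^2$, so that $r_0=r-\Delta+l^2\in[r/2,2r]$. Integrating it over the level gives, for $j=1,2$,
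\[
\E(f_j*\varphi_{r_n})(Z)=(f_j*\varphi_{r_0})(z)+O\Big(\frac{e^{-4|y|}}{l\sqrt r}\int f_j(v)e^{9|v|/\sqrt r}\,dv\Big).
\]
If $r_*$ is large, the last integral is $O(\sqrt d)$ for $j=1$ and $O(l)$ for $j=2$.

The function $f_1$ has one jump, at $0$, and elsewhere $|f_1'(v)|\leq Cd^{-1/2}e^{-|v|/\sqrt d}$. Since $r_n\asymp l^2$, it follows that
\[
|f_1-f_1*\varphi_{r_n}|\leq Cf_2,\qquad f_2\leq Cf_2*\varphi_{r_n}.
\]
Finally $\int f_1=\sqrt{2d/\pi}$ and $\int|v|f_1(v)\,dv=O(d)$. Therefore
\[
\E f_2(Z)=O\Big(\frac l{\sqrt r}\Big)e^{-4|y|},\qquad
\E f_1(Z)=\sqrt{\frac{2\Delta}\pi}\,\frac{\varphi(y)}{\sqrt r}+O\Big(\frac l{\sqrt r}+\frac dr\Big)e^{-4|y|}.
\]
Take expectations in (\ref{win}) and evaluate $\Prob(Z<0)$ by c). Replacing $r-\Delta$ by $r$ there costs $O(\Delta/r)e^{-4|y|}$. The lemma follows. \hfill\qed

\end{document}
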